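\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}

\begin{document}

\title{Generalized coinvariant algebras for the reflection groups $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

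\begin{abstract}
Let $G=G(r,p,n)$ with $r,n\geq 2$ and let $1\leq k\leq n$. We give generators and relations for a graded quotient $R_{G,k}$ of $\CC[x_1,\dots,x_n]$ which affords the permutation action of $G$ on the $k$-dimensional faces of a Coxeter-like complex. When $k=n$ this quotient is the coinvariant algebra of $G$, and when $p=1$ it is the generalized coinvariant algebra of Chan and Rhoades. In type $D_n$ the faces are those of the usual Coxeter complex. We find a homogeneous basis of $R_{G,k}$ and compute its graded character. This solves a problem of Chan and Rhoades for the infinite family of complex reflection groups, including the type $D$ case raised again by Meyer.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $G\subset GL_n(\CC)$ be a finite reflection group, acting on $\CC[\xx_n]:=\CC[x_1,\dots,x_n]$ by linear substitutions. The homogeneous $G$-invariants of positive degree generate an ideal $I_G$, and $R_G:=\CC[\xx_n]/I_G$ is the {\em coinvariant algebra} of $G$. By Chevalley's theorem \cite{C}, the ring $R_G$ is a graded version of the regular representation. For a real group $G$, this is the permutation action on the chambers of the Coxeter complex.

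It is natural to ask for quotients of $\CC[\xx_n]$ which play the same role for the faces of smaller dimension. The following work leads up to ours.
\begin{itemize}
\item Haglund, Rhoades, and Shimozono \cite{HRS} treated the symmetric group $S_n$. Their quotient by
\[
\langle x_1^k,\dots,x_n^k,\ e_n(\xx_n),\dots,e_{n-k+1}(\xx_n)\rangle
\]
affords the action on ordered set partitions with $k$ blocks. Here $e_j$ is the elementary symmetric polynomial of degree $j$. Griffin \cite{Griffin} extended these rings by imposing lower bounds on the block sizes.
\item Chan and Rhoades \cite{CR} treated the wreath products $G(r,1,n)$, and so type $B$, using
\begin{equation}
\label{cr-ideal}
I^{\mathrm{CR}}_{n,k}:=\langle x_1^{kr+1},\dots,x_n^{kr+1},\ e_n(x_1^r,\dots,x_n^r),\dots,e_{n-k+1}(x_1^r,\dots,x_n^r)\rangle .
\end{equation}
They posed the problem of finding such quotients for other reflection groups, governed by the faces of a suitable Coxeter-like complex.
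\item Meyer \cite[Sec.~5]{Meyer} returned to this problem in type $D_n$. He noted that deformations of finite point sets give rings with the right ungraded structure, but that their graded structure depends on the points. Which ring to choose, and how to describe it, was left open.
\end{itemize}

In this paper we solve the problem for all the groups $G(r,p,n)$. We do not treat the exceptional groups.

Fix $r,n\geq 2$, a divisor $p$ of $r$, and $1\leq k\leq n$. Put $d:=r/p$ and let $\mu_r$ be the group of $r^{th}$ roots of unity. The group $\widehat G:=G(r,1,n)$ consists of the monomial matrices with nonzero entries in $\mu_r$. Its subgroup $G:=G(r,p,n)$ consists of those for which the product of these entries lies in $\mu_d$. We abbreviate
\[
y_i:=x_i^r,\qquad e_j:=e_j(y_1,\dots,y_n),\qquad x^S:=\prod_{i\in S}x_i,\qquad y^S:=\prod_{i\in S}y_i,\qquad \pi:=x_1\cdots x_n,
\]
with $e_0=1$ and $e_j=0$ for $j<0$. In lists of generators, indices $i,j$ on variables range over distinct elements of $[n]:=\{1,\dots,n\}$.

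\begin{defn}
\label{main-definition}
For $0\leq b\leq r$ let
\[
L_b:=\langle \pi^b,\ \ x_i^b y_i^{k-1},\ \ y_i^{k-1}y_j^{k-1},\ \ y_1^{k-1}+\cdots+y_n^{k-1}\rangle .
\]
Define $R_{G,k}:=\CC[\xx_n]/I_{G,k}$, where
\[
I_{G,k}:=\begin{cases}
I^{\mathrm{CR}}_{n,k}+\pi\, e_{n-k}\, L_{d-1} & p<r,\\[2pt]
I^{\mathrm{CR}}_{n,k}+e_{n-k}\,L_1+\big\langle y_i^k e_{n-k-1},\ (y_i^k-y_j^k)\,x^{[n]-\{i,j\}}\big\rangle & p=r.
\end{cases}
\]
\end{defn}

The ring $R_{G,k}$ is a graded module for $\widehat G$, and hence for $G$. We will see that it equals $R_G$ when $k=n$ and equals the Chan--Rhoades ring when $p=1$.

In Section~\ref{Background} we define a set $\FFF_{G,k}$ of {\em $k$-dimensional faces} of $G$ as cosets of standard parabolic subgroups. For $D_n=G(2,2,n)$ these are the $k$-dimensional cones of the Coxeter fan. Our first main result is the ungraded isomorphism
\begin{equation}
R_{G,k}\cong_G\CC[\FFF_{G,k}].
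\end{equation}
Our second is the graded character formula
\begin{equation}
\label{main-formula}
\ch R_{G,k}=\sum_{j=0}^{k-1}(-1)^j\,q^{\,rj(n-k)+r\binom j2}{k-1\brack j}_{q^r}\big(q^{rj}\AAA_{k-j}+\BBB_{k-j}\big),
\end{equation}
where $\AAA_l$ and $\BBB_l$ are characters of spaces of monomials, written out in Theorem~\ref{graded-character}. For example, the Coxeter complex of $D_3$ has $14$ vertices and $36$ edges, and
\[
\Hilb(R_{D_3,1};q)=1+3q+6q^2+4q^3,\qquad \Hilb(R_{D_3,2};q)=1+3q+6q^2+10q^3+11q^4+5q^5 .
\]

Like the papers above, we use the method of Garsia and Procesi \cite{GP}, which passes from an inhomogeneous ideal to its top degree components. The difference is that we start from a nonreduced scheme instead of a point set. The faces of $G$ differ from those of $\widehat G$ only in their two innermost blocks. We collapse these two blocks to the origin and record their structure in a local ring. The resulting graded quotient does not depend on the remaining parameters.

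{\bf Section~\ref{Background}} defines faces and reviews associated graded rings. {\bf Section~\ref{Hilbert}} gives a homogeneous basis of $R_{G,k}$ and its ungraded isomorphism type. {\bf Section~\ref{Characters}} proves Equation~\eqref{main-formula}. {\bf Section~\ref{Open}} lists some open problems.

\section{Background}
\label{Background}

\subsection{Faces}
For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ with positive parts, write $S_\alpha:=S_{\alpha_1}\times\cdots\times S_{\alpha_k}$. Let $\theta:=\mathrm{diag}(\zeta,1,\dots,1)$, where $\zeta$ generates $\mu_r$. The group $\widehat G$ is generated by $\theta$ and the adjacent transpositions. The subgroups generated by subsets of these generators are the block diagonal groups $\Gamma=G(r,1,z)\times S_\alpha$ with $z\geq0$ and $z+|\alpha|=n$.

A {\em standard parabolic subgroup} of $G$ is a subgroup of the form $G\cap\theta^j\Gamma\theta^{-j}$, with $\Gamma$ as above and $0\leq j<p$. Those whose fixed space has dimension $k$ are listed below without repetition; $\alpha$ always has $k$ parts.
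\begin{enumerate}
\item $G(r,p,z)\times S_\alpha$, where $z\geq1$ if $p<r$ and $z\geq2$ if $p=r$.
\item $\theta^jS_\alpha\theta^{-j}$, where $\alpha_1\geq2$ and $0\leq j<p$.
\item $S_\alpha$, where $\alpha_1=1$.
\end{enumerate}
We let $\FFF_{G,k}$ be the $G$-set of all left cosets of these subgroups.

For $p=1$ these are the faces used in \cite{CR}. For $D_n$, the three kinds of subgroups are generated by the sets of simple reflections containing both, one, or neither of $(1,2)$ and $\theta(1,2)\theta^{-1}$, so we recover the Coxeter complex. For $G(r,r,n)$ our definition corresponds to the generating set of Corran and Picantin \cite{CP}, which contains all $r$ reflections $\theta^j(1,2)\theta^{-j}$. (For the dihedral groups $G(r,r,2)$ with $r>2$, this set is larger than the set of Coxeter generators.)

\subsection{Associated graded rings}
For a nonzero polynomial $f$, let $\tau(f)$ be its homogeneous component of top degree. If $\OOO=\CC[\xx_n]/J$ is finite-dimensional, set
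\[
\gr\OOO:=\CC[\xx_n]/\langle\tau(f): 0\neq f\in J\rangle .
\]
Then $\dim\gr\OOO=\dim\OOO$. If $J$ is stable under $\widehat G$, then $\gr\OOO\cong\OOO$ as $\widehat G$-modules by complete reducibility.

For $w\in\CC^n$ let $M(w):=\{i:w_i=0\}$. Suppose that for each nonempty $M\subseteq[n]$ we are given a finite-dimensional graded quotient $\OOO_M$ of $\CC[x_i:i\in M]$, possibly zero. Substituting $x_i\mapsto w_i$ for $i\notin M(w)$ gives a surjection $\CC[\xx_n]\to\OOO_{M(w)}$, whose kernel contains a power of the maximal ideal of $w$. Let $Y$ be a finite set of points, each with a zero coordinate. By the Chinese remainder theorem,
\[
\prod_{w\in Y}\OOO_{M(w)}
\]
is a quotient of $\CC[\xx_n]$. We will apply $\gr$ to quotients of this form.

\subsection{Characters}
For a graded module $V=\bigoplus_aV_a$, the {\em graded character} $\ch V$ sends $g$ to $\sum_a\mathrm{tr}(g\mid V_a)q^a$. Its value at the identity is the Hilbert series $\Hilb(V;q)$. We write ${a\brack b}_q$ for the Gaussian binomial coefficient.

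Let $H_m[a,b]$ be the graded character of $G(r,1,m)$ on the span of the monomials in $m$ variables with all exponents in the interval $[a,b]$. Explicitly,
\[
H_m[a,b](g)=\prod_{C}\ \sum_{h=a}^{b}\big(\xi_C\,q^{|C|}\big)^h ,
\]
where $C$ runs over the cycles of the permutation underlying $g$, and $g.x^C=\xi_Cx^C$. A product $H_m[a,b]\,H_{n-m}[a',b']$ means the character of $\widehat G$ induced from $G(r,1,m)\times G(r,1,n-m)$.

\section{Hilbert series}
\label{Hilbert}

We will build $R_{G,k}$ out of simpler rings. The plan has three steps.
\begin{enumerate}
\item Find spanning sets, indexed by words, for a family of quotients of $\CC[\yy_n]:=\CC[y_1,\dots,y_n]$.
\item Filter some auxiliary quotients of $\CC[\xx_n]$ by these rings, and prove that the resulting spanning sets are bases by exhibiting deformations of the same dimension.
\item Do the same for $R_{G,k}$, filtering it by the auxiliary quotients.
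\end{enumerate}

Let $B\subseteq A\subseteq N\subseteq[n]$, let $s\geq t\geq0$, and let $c\geq0$. Define $Q(N,A,B;s,t,c)$ to be the quotient of $\CC[y_i:i\in N]$ by
\[
y_i^{s+1}\ \ (i\in A),\qquad y_i^s\ \ (i\in N-A),\qquad y^S\ \ (S\subseteq B,\ |B-S|<c),\qquad e_j(\yy_N)\ \ (j>|N|-t-c),
\]
where $\yy_N=(y_i)_{i\in N}$. The {\em words of} this ring are the $w\in\{0,1,\dots,s\}^N$ such that zeros occur only in $A$, at least $c$ zeros occur in $B$, and each of $1,\dots,t$ occurs.

We attach to each word a variant of the coinversion code (see \cite{RYZ}). Call $i\in B$ {\em early} if $w$ has fewer than $c$ zeros in the positions of $B$ strictly to the left of $i$. If $i$ is early and $w_i=0$, set $a_i:=0$. For any other $i\in N$, list the alphabet as follows: first the letters of $[t]$ not occurring to the left of $i$, then the other positive letters, each group in increasing order, and then $0$. Let $a_i$ be the number of letters before $w_i$ in this list, plus $1$ if $i$ is early. Put $y(w):=\prod_iy_i^{a_i}$.

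\begin{lemma}
\label{word-lemma}
The ring $Q=Q(N,A,B;s,t,c)$ is spanned by the monomials $y(w)$ attached to its words.
\end{lemma}

\begin{proof}
We induct on $|N|+|A|$. If $c>|B|$ or $t+c>|N|$ then $Q=0$. Assume otherwise. If $N=\emptyset$ then $Q=\CC$ and the empty word is a word of $Q$.

Suppose $c\geq1$ and let $i=\min B$. The defining relations show that
\begin{itemize}
\item $Q/y_iQ$ is a quotient of $Q(N-i,A-i,B-i;s,t,c-1)$, and
\item the cyclic module $y_iQ$ is a quotient of $Q(N,A-i,B-i;s,t,c)$.
\end{itemize}
By induction these are spanned by the $y(w)$ with $w_i=0$ and with $w_i\neq0$, respectively.

Suppose $c=0$, so that $B$ plays no role, and let $i=\min N$. Consider $y_i^aQ/y_i^{a+1}Q$ for $0\leq a<s$, and also for $a=s$ if $i\in A$. It is annihilated by $y_i$ and by $e_j(\yy_{N-i})$ for $j>|N|-t$. For $a<t$ it is therefore a quotient of $Q(N-i,A-i,\emptyset;s,t-1,0)$. For $a\geq t$, the telescoping identity
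\[
y_i^t\,e_{|N|-t}(\yy_{N-i})=\sum_{l=1}^t(-1)^{l-1}y_i^{t-l}\,e_{|N|-t+l}(\yy_N)
\]
shows that it is a quotient of $Q(N-i,A-i,\emptyset;s,t,0)$. The codes obey the same recursion, since $a_i<t$ exactly when $w_i$ is one of the $t$ required letters.
\end{proof}

We turn to Step 2. The following four families of rings will be our building blocks.

\begin{defn}
\label{auxiliary-rings}
Let $s\geq t\geq0$, let $0\leq b\leq r$, and put $K:=(s+1)r$. For $X\in\{P,U_b,V_b,D\}$, let $X(s,t)$ be the quotient of $\CC[\xx_n]$ by the $e_j$ with $j>n-t-c$ together with the generators below.
\[
\begin{array}{c|c|l}
X&c&\text{further generators}\\ \hline
P&1&x_i^{K+1},\ \ \pi\\
U_b&1&x_i^{K},\ \ \pi^b\\
V_b&2&x_i^{K},\ \ \pi^b,\ \ y^{[n]-i}\\
D&2&x_i^{K+1},\ \ y^{[n]-i},\ \ (x_i^K-x_j^K)\,x^{[n]-\{i,j\}}
\end{array}
\]
For nonempty $M\subseteq[n]$, let $X_M$ be the ring $X(0,0)$ formed in the variables $\{x_i:i\in M\}$, with $|M|$ in place of $n$.
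\end{defn}

Observe that $X_M=0$ when $c=2$ and $|M|=1$. Given a monomial in the $x_i$, write $a_{(1)}\leq\cdots\leq a_{(n)}$ for its exponents in increasing order.

\begin{lemma}
\label{t-zero}
The rings $X(s,0)$ have bases given by the monomials satisfying
\[
\begin{array}{ll}
P:&a_{(1)}=0,\quad a_{(n)}\leq K;\\
U_b:&a_{(1)}<b,\quad a_{(n)}<K;\\
V_b:&a_{(1)}<b,\quad a_{(2)}<r,\quad a_{(n)}<K;\\
D:&a_{(2)}<r,\quad a_{(n)}\leq K,\quad\text{and }\big(a_{(1)}=0\text{ or }a_{(n)}<K\big).
\end{array}
\]
In the case of $D$, a monomial with exactly one zero exponent is identified with those obtained by exchanging that zero with an exponent $K$. All other monomials vanish.
\end{lemma}

\begin{proof}
When $t=0$ the generators $e_j$ are redundant, so the first three ideals are monomial. For $D$, work modulo the $x_i^{K+1}$ and multiply $(x_i^K-x_j^K)x^{[n]-\{i,j\}}$ by a monomial. If this monomial involves both $x_i$ and $x_j$, the product is zero. If it involves exactly one of them, we obtain up to sign the monomials with $a_{(1)}>0$ and $a_{(n)}=K$. If it involves neither, we obtain the stated identifications. The multiples of the $y^{[n]-i}$ are the monomials with $a_{(2)}\geq r$, and the identifications preserve this condition.
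\end{proof}

Choose distinct nonzero $\beta_1,\dots,\beta_s\in\CC$. Let $Y(s,t)$ be the set of $w\in\CC^n$ such that every $w_i^r$ lies in $\{0,\beta_1,\dots,\beta_s\}$ and each of $0,\beta_1,\dots,\beta_t$ occurs among the $w_i^r$. Put $\phi(u):=(u-\beta_1)\cdots(u-\beta_s)$. Using a rational function as in \cite{HRS,RW}, define polynomials $\tilde e_j$ by
\begin{equation}
\label{e-tilde}
\sum_{j\geq0}\tilde e_j\,u^j:=\frac{(1+y_1u)\cdots(1+y_nu)}{(1+\beta_1u)\cdots(1+\beta_tu)} .
\end{equation}
Then $\tau(\tilde e_j)=e_j$ for $0\leq j\leq n$.

\begin{lemma}
\label{local-e}
Let $w\in Y(s,t)$, $M=M(w)$, and $m=|M|$. The substitution $x_i\mapsto w_i$ for $i\notin M$ turns $\tilde e_j$ into a linear combination of the $e_l(\yy_M)$ with $l\geq j-n+m+t$.
\end{lemma}

\begin{proof}
After the substitution the denominator in \eqref{e-tilde} cancels. What remains is $\prod_{i\in M}(1+y_iu)$ times a polynomial in $\CC[u]$ of degree $n-m-t$.
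\end{proof}

For $\gamma\in\{0,\dots,r-1\}^n$, the {\em $\gamma$-component} of a quotient of $\CC[\xx_n]$ is the image of $x^\gamma\CC[\yy_n]$, where $x^\gamma:=\prod_ix_i^{\gamma_i}$. We regard it as a cyclic $\CC[\yy_n]$-module and suppress the generator $x^\gamma$. Set
\[
E:=\{i:\gamma_i=0\},\qquad F:=\{i:\gamma_i<b\},
\]
and write $E_{<i}$, $F_{\leq i}$, and so on for the indicated initial segments.

We say that a $\CC[\yy_n]$-module has {\em layers} $f_1\cdot Q_1,f_2\cdot Q_2,\dots$ if it has a filtration with one subquotient for each $l$, generated by $f_l$ and annihilated both by the relations of $Q_l$ and by the variables not appearing in $Q_l$. By Lemma~\ref{word-lemma}, the module is then spanned by the products $f_l\,y(w)$, where $w$ is a word of $Q_l$.

\begin{lemma}
\label{layer-lemma}
The $\gamma$-component of $X(s,t)$ has the following layers.
\[
\begin{array}{c|rll}
P&1\ \cdot&Q([n],E,E;\,s+1,t,1)\\ \hline
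U_b&1\ \cdot&Q([n],[n],F;\,s,t,1)\\ \hline
V_b&y^{F_{<i}}\ \cdot&Q([n]-i,\,[n]-F_{\leq i},\,[n]-F_{\leq i};\,s,t,1)&(i\in F)\\ \hline
D&1\ \cdot&Q([n],E,E;\,s+1,t,2)\\
&y^{E-i}\ \cdot&Q([n]-i,\,[n]-E_{\leq i},\,[n]-E;\,s,t,1)&(i\in E)\\
&y^{E}\ \cdot&Q([n],\,[n]-E,\,[n]-E;\,s,t,2)
\end{array}
\]
\end{lemma}

\begin{proof}
On the $\gamma$-component, $\pi$ gives the relation $y^E=0$, $\pi^b$ gives $y^F=0$, and $x_i^K$ gives $y_i^{s+1}=0$. The generator $x_i^{K+1}$ gives $y_i^{s+2}=0$ for $i\in E$ and $y_i^{s+1}=0$ for $i\notin E$. In every row, the required elementary symmetric relations are those of $X(s,t)$, taken modulo $y_i$ when the index set is $[n]-i$. This settles $P$ and $U_b$.

For $V_b$, filter by the submodules generated by the $y^{F_{<i}}$. The subquotient generated by $y^{F_{<i}}$ is annihilated by $y_i$, by $y_j^s$ for $j\in F_{<i}$, and by $y^{[n]-F_{\leq i}}$. The last assertion holds because $y^{[n]-i}=0$.

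For $D$, start with the submodule generated by $y^E$ and adjoin the elements $y^{E-i}$ for $i\in E$ in increasing order. The quotient by all of these satisfies the relations of the first layer.

The subquotient generated by $y^{E-i}$ is annihilated by $y_i$, by $y_j^{s+1}$ for $j\neq i$, and by $y^{[n]-E}$. For $j\in E_{<i}$ the binomial relation gives
\[
y_j^s\,y^{E-i}=y_j^{s+1}y^{E-\{i,j\}}=y_i^{s+1}y^{E-\{i,j\}}=y_i^s\,y^{E-j},
\]
so this subquotient is annihilated by $y_j^s$ as well.

Finally, $y^E$ is annihilated by $y^S$ whenever $S$ omits at most one element of $[n]-E$. It is also annihilated by $y_j^s$ for $j\in E$: the monomial $x^\gamma y_j^sy^E$ has an exponent $K$ and no zero exponent, so it vanishes by Lemma~\ref{t-zero}.
\end{proof}

Let $\CCC(X(s,t))$ be the family of all monomials $x^\gamma f\,y(w)$, where $f\cdot Q$ is a layer of the $\gamma$-component in Lemma~\ref{layer-lemma} and $w$ is a word of $Q$.

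\begin{proposition}
\label{auxiliary-deformation}
For $X\in\{P,U_b,V_b,D\}$ and any choice of $\beta_1,\dots,\beta_s$ we have
\[
X(s,t)=\gr\prod_{w\in Y(s,t)}X_{M(w)},
\]
and $\CCC(X(s,t))$ is a basis of $X(s,t)$.
\end{proposition}

\begin{proof}
We first show that each generator in Definition~\ref{auxiliary-rings} is the top component of a polynomial which vanishes in every factor $X_M$. The monomials $\pi$, $\pi^b$, and $y^{[n]-i}$ vanish as they stand. For $x_i^{K+1}$ and $x_i^K$ we use $x_i^{r+1}\phi(y_i)$ and $x_i^r\phi(y_i)$. For $e_j$ we use $\tilde e_j$, which vanishes by Lemma~\ref{local-e} because $e_l(\yy_M)=0$ in $X_M$ for $l>|M|-c$. For the binomials we use
\begin{equation}
\label{binomial-lift}
\big(y_i\phi(y_i)-y_j\phi(y_j)\big)\,x^{[n]-\{i,j\}} .
\end{equation}
In $D_M$, the element $y_i\phi(y_i)$ equals $\phi(0)y_i$ if $i\in M$ and $0$ otherwise. If $i,j\in M$, then \eqref{binomial-lift} becomes a multiple of a defining relation of $D_M$. If only $i$ lies in $M$, it becomes a multiple of $y_ix^{M-i}$, which is zero by Lemma~\ref{t-zero}. If neither lies in $M$, it becomes zero.

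Thus $X(s,t)$ surjects onto the right hand side. Since $\CCC(X(s,t))$ spans $X(s,t)$, it remains to show that its size is $\sum_w\dim X_{M(w)}$.

Fix $\gamma$. Turn each word of each layer into a word $v\in\{0,\dots,s\}^n$ by replacing the letter $s+1$ by $0$, and by writing $0$ in position $i$ if the index set is $[n]-i$. The word $v$ contains each of $0,1,\dots,t$. Conversely, if $v$ is such a word with zero set $M$, the number of times it is produced is
\[
\begin{array}{ll}
P:&2^{|M\cap E|}-1;\\
U_b:&[M\cap F\neq\emptyset];\\
V_b:&[M\cap F\neq\emptyset\text{ and }|M|\geq2];\\
D:&\#\{Z\subseteq M\cap E:|Z|\geq2\}+[M\not\subseteq E\text{ and }|M|\geq2].
\end{array}
\]
Here a bracket is $1$ if its condition holds and $0$ otherwise. In the layers indexed by $i$, we recover $i$ as the least element of $M\cap F$ or $M\cap E$.

By Lemma~\ref{t-zero} with $K=r$, each number above is the dimension of the $\gamma|_M$-component of $X_M$. Summing over $\gamma$ gives $r^{n-|M|}\dim X_M$. Exactly $r^{n-|M|}$ points $w\in Y(s,t)$ satisfy $w_i^r=\beta_{v_i}$ for all $i$, where $\beta_0:=0$. Summing over $v$ finishes the count.
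\end{proof}

For the rest of this section take $s=t=k-1$, and write $P,U_b,V_b,D,Y$ for the corresponding objects. Let $Y_1:=\{w\in Y:|M(w)|=1\}$. We need one more ring, namely
\[
T_b:=\CC[\xx_n]\big/\big(L_b+\langle e_n,\dots,e_{n-k+1}\rangle\big).
\]
We will repeatedly use the identity
\begin{equation}
\label{omit-one}
y^{[n]-i}=\sum_{l\geq0}(-y_i)^l\,e_{n-1-l}.
\end{equation}

\begin{lemma}
\label{t-lemma}
We have $\dim T_b=b\,|Y_1|$, and there is an exact sequence of $\widehat G$-modules
\[
0\longrightarrow T_b\xrightarrow{\ \cdot\,e_{n-k}\ }U_b\longrightarrow V_b\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
In $U_b$, Equation~\eqref{omit-one} reads $y^{[n]-i}=(-1)^{k-1}y_i^{k-1}e_{n-k}$. Hence $V_b=U_b/e_{n-k}U_b$. Up to sign, multiplication by $e_{n-k}$ sends the last three kinds of generators of $L_b$ to
\[
x_i^b\,y^{[n]-i},\qquad y_j^{k-1}y^{[n]-i},\qquad e_{n-1}.
\]
The first is divisible by $\pi^b$ and the second by $y_j^k$. The third is a relation of $U_b$ if $k\geq2$, and it vanishes if $k=1$ because then every $y_i$ does. So the sequence is defined and right exact. By Proposition~\ref{auxiliary-deformation} we have $\dim U_b-\dim V_b=b|Y_1|$, so it suffices to prove $\dim T_b\leq b|Y_1|$.

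If $k=1$ then $T_b=0$, so assume $s=k-1\geq1$. By \eqref{omit-one}, the ring $T_b/\langle y_1^s,\dots,y_n^s\rangle$ is a quotient of $V_b(s-1,s-1)$. Its $\gamma$-component therefore has the layers
\begin{equation}
\label{t-layers-one}
y^{F_{<i}}\cdot Q([n]-i,\,[n]-F_{\leq i},\,[n]-F_{\leq i};\,s-1,s-1,1)\qquad(i\in F).
\end{equation}
On the $\gamma$-component of $T_b$ we have $y_j^s=0$ for $j\notin F$ and $y_j^{s+1}=0$ for $j\in F$. Filter the submodule generated by the $y_j^s$ by adjoining the elements $y_i^s$ for $i\in F$ in decreasing order. The subquotient generated by $y_i^s$ is annihilated by $y_i$ and by every $y_j^s$. Multiplying the relation $y_1^s+\cdots+y_n^s=0$ by $y^{F_{<i}}$ gives
\[
y^{F_{<i}}\,y_i^s=-\sum_{j\in F,\ j>i}y^{F_{<i}}\,y_j^s ,
\]
so it is also annihilated by $y^{F_{<i}}$. The remaining layers are thus
\begin{equation}
\label{t-layers-two}
y_i^s\cdot Q([n]-i,\,[n]-i,\,F_{<i};\,s-1,s-1,1)\qquad(i\in F).
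\end{equation}

For fixed $i$, the words of \eqref{t-layers-one} and \eqref{t-layers-two} partition the surjections $[n]-i\to\{0,\dots,s-1\}$ according to whether $F_{<i}$ contains a zero. Let $\sigma$ be the number of these surjections. Then
\[
\dim T_b\leq\sigma\sum_\gamma|F|=\sigma\,n\,b\,r^{n-1}=b\,|Y_1| .\qedhere
\]
\end{proof}

The proof shows that the layers \eqref{t-layers-one} and \eqref{t-layers-two} give a monomial basis $\CCC(T_b)$ of $T_b$. This basis is empty when $k=1$.

We are ready for Step 3. For nonempty $M\subseteq[n]$, define
\begin{equation}
\label{local-rings}
\OOO_M:=\begin{cases}
\CC[x_i]/\langle x_i^d\rangle&M=\{i\},\\
\CC[x_i:i\in M]/\langle x_i^{r+1},\ y^M\rangle&|M|\geq2\text{ and }p<r,\\
D_M&|M|\geq2\text{ and }p=r.
\end{cases}
\end{equation}

\begin{theorem}
\label{basis-theorem}
For any choice of $\beta_1,\dots,\beta_{k-1}$ we have $R_{G,k}=\gr\prod_{w\in Y}\OOO_{M(w)}$. The homogeneous polynomials
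\[
\CCC_{G,k}:=\begin{cases}
\CCC(P)\ \sqcup\ \pi\,\CCC(V_{r-1})\ \sqcup\ \pi\,e_{n-k}\,\CCC(T_{d-1})&p<r,\\
\CCC(D)\ \sqcup\ e_{n-k}\,\CCC(T_1)&p=r
\end{cases}
\]
form a basis of $R_{G,k}$. In particular, $\Hilb(R_{G,k};q)=\sum_{f\in\CCC_{G,k}}q^{\deg f}$.
\end{theorem}

\begin{proof}
Write $R=R_{G,k}$ and $\OOO=\prod_{w\in Y}\OOO_{M(w)}$. We begin by lifting the generators of $I_{G,k}$ to polynomials which vanish in $\OOO$. Fix $w\in Y$, and let $M=M(w)$ and $m=|M|$.

The generators of $I^{\mathrm{CR}}_{n,k}$ lift to $x_i^{r+1}\phi(y_i)$ and to $\tilde e_j$ for $j>n-k$. These vanish in $\OOO_M$ by Lemma~\ref{local-e}, since $x_i^{r+1}=y^M=0$ there. Up to nonzero scalars, the generators of $L_b$ lift to
\begin{equation}
\label{l-lifts}
\pi^b,\qquad x_i^b\phi(y_i),\qquad\phi(y_i)\phi(y_j),\qquad\phi(y_1)+\cdots+\phi(y_n)-\phi(0).
\end{equation}
If $M=\{l\}$, each of these becomes a multiple of $x_l^b$. For any $M$, Lemma~\ref{local-e} shows that $\tilde e_{n-k}$ is a scalar multiple of $e_{m-1}(\yy_M)$ in $\OOO_M$.

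Suppose $p<r$, and let $f$ be one of the polynomials \eqref{l-lifts} with $b=d-1$. If $m=1$ then $\pi f=0$ in $\OOO_M$. If $m\geq2$ then $\pi\tilde e_{n-k}=0$ in $\OOO_M$, as each term of $x^Me_{m-1}(\yy_M)$ is divisible by some $x_i^{r+1}$. Hence $\pi\tilde e_{n-k}f$ vanishes in $\OOO$.

Suppose $p=r$, and take $b=1$ instead. Then $f=0$ in $\OOO_M$ if $m=1$, and $\tilde e_{n-k}=0$ in $\OOO_M$ if $m\geq2$. Hence $\tilde e_{n-k}f$ vanishes in $\OOO$. The other generators lift to \eqref{binomial-lift} and, when $k<n$, to $y_i\phi(y_i)\tilde e_{n-k-1}$. Both vanish if $m=1$, since then every $y_i\phi(y_i)$ does. If $m\geq2$, we have already seen that \eqref{binomial-lift} vanishes. The second polynomial is zero for $i\notin M$, and for $i\in M$ it is a combination of the $y_ie_l(\yy_M)$ with $l\geq m-2$. Every term here is divisible by $y_i^2$ or by some $y^{M-j}$, so it is zero in $D_M$.

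Thus $R$ surjects onto $\gr\OOO$. For the reverse inequality of dimensions, suppose first that $p<r$. In $R$ the element $\pi$ is annihilated by $\pi^{r-1}$ and by every $y_i^k$. Using $V_{r-1}=U_{r-1}/e_{n-k}U_{r-1}$, we obtain surjections
\begin{equation}
\label{pieces-small-p}
P\twoheadrightarrow R/\pi R,\qquad V_{r-1}\overset{\cdot\pi}{\twoheadrightarrow}\pi R/\pi e_{n-k}R,\qquad T_{d-1}\overset{\cdot\pi e_{n-k}}{\twoheadrightarrow}\pi e_{n-k}R .
\end{equation}
By Proposition~\ref{auxiliary-deformation} and Lemma~\ref{t-lemma}, the dimensions of the three sources are sums over $w\in Y$. A point with $m\geq2$ contributes
\[
\big((r+1)^m-r^m\big)+(r^m-1)+0=(r+1)^m-1,
\]
and a point with $m=1$ contributes $1+0+(d-1)=d$. In both cases this is $\dim\OOO_M$.

Now suppose $p=r$. In $R/e_{n-k}R$, every term on the right side of \eqref{omit-one} vanishes: for $l<k$ because $e_{n-1-l}=0$, for $l=k$ because $y_i^ke_{n-k-1}=0$, and for $l>k$ because $y_i^{k+1}=0$. So $y^{[n]-i}=0$ there, and we obtain surjections
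\begin{equation}
\label{pieces-large-p}
D\twoheadrightarrow R/e_{n-k}R,\qquad T_1\overset{\cdot e_{n-k}}{\twoheadrightarrow}e_{n-k}R .
\end{equation}
Again $\dim D+\dim T_1=\dim\OOO$.

In both cases $\dim R\leq\dim\OOO$. It follows that $R=\gr\OOO$ and that all the maps in \eqref{pieces-small-p} and \eqref{pieces-large-p} are isomorphisms. This gives the basis.
\end{proof}

The local rings \eqref{local-rings} were chosen to make the next statement true.

\begin{corollary}
\label{ungraded-type}
As ungraded $G$-modules, $R_{G,k}\cong\CC[\FFF_{G,k}]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{basis-theorem} we may work with $\bigoplus_{w\in Y}\OOO_{M(w)}$.

The $G$-orbits in $Y_1$ are indexed by the compositions $(\alpha_2,\dots,\alpha_k)$ of $n-1$. Each contains a point with stabilizer $\mu_d\times S_{\alpha_2}\times\cdots\times S_{\alpha_k}$, which acts on $\CC[x_1]/\langle x_1^d\rangle$ through the regular representation of $\mu_d$. This orbit contributes $\CC[G/S_{(1,\alpha_2,\dots,\alpha_k)}]$. So $Y_1$ accounts for the faces of kind (3).

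Let $m=|M|\geq2$, and let $\PPP_z$ be the permutation module of $G(r,1,m)$ on the vectors in $(\mu_r\cup\{0\})^M$ with $z$ zeros. Since $x,x^2,\dots,x^r$ span the regular representation of $\mu_r$, the monomials with all exponents at most $r$ and exactly $z$ zero exponents span a copy of $\PPP_z$. The monomial $y^M$ spans a trivial module, and $\PPP_m$ is also trivial. Hence
\[
\OOO_M\cong\PPP_0\oplus\PPP_1\oplus\cdots\oplus\PPP_{m-1}\qquad(p<r).
\]
For $p=r$ we use the basis of Lemma~\ref{t-zero} with $K=r$. Its elements with at least two zero exponents span $\PPP_2\oplus\cdots\oplus\PPP_m$. Replacing a zero exponent by $r$ carries the other basis elements bijectively and equivariantly to the monomials with exponents in $[1,r]$ other than $y^M$. Hence
\[
\OOO_M\cong\PPP_0\oplus\PPP_2\oplus\cdots\oplus\PPP_{m-1}\qquad(p=r).
\]

The points of $Y-Y_1$ therefore contribute the permutation module on pairs $(w,v)$, where $v\in(\mu_r\cup\{0\})^{M(w)}$ is nonzero and, if $p=r$, does not have exactly one zero. Let $z$ and $\alpha_1$ count the zero and nonzero entries of $v$, and let $\alpha_{j+1}:=\#\{i:w_i^r=\beta_j\}$. The pairs with given $(z,\alpha)$ form one $\widehat G$-orbit, with stabilizer $G(r,1,z)\times S_\alpha$.

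The group $\widehat G/G$ is cyclic of order $p$, generated by $\theta$. If $z\geq1$, this orbit is therefore a single $G$-orbit, with stabilizer $G(r,p,z)\times S_\alpha$. If $z=0$, then $\alpha_1\geq2$ and it splits into $p$ orbits with stabilizers $\theta^jS_\alpha\theta^{-j}$. These are the faces of kinds (1) and (2).
\end{proof}

\begin{corollary}
If $p=1$ then $I_{G,k}=I^{\mathrm{CR}}_{n,k}$. If $k=n$ then $R_{G,k}=R_G$.
\end{corollary}

\begin{proof}
Multiplication by $\pi$ carries the defining ideal of $U_{r-1}$ into $I^{\mathrm{CR}}_{n,k}$. That defining ideal contains $e_{n-k}L_{r-1}$ by Lemma~\ref{t-lemma}, which proves the first claim. The ideal $I_{G,n}$ contains the basic invariants $e_1,\dots,e_{n-1},\pi^d$ of $G$ \cite{ST}. So $R_G$ surjects onto $R_{G,n}$, and both have dimension $|G|$.
\end{proof}

\section{Graded characters}
\label{Characters}

By \eqref{pieces-small-p} and \eqref{pieces-large-p}, the graded character of $R_{G,k}$ is determined by those of the auxiliary rings. We compute these with exact sequences given by multiplication by an elementary symmetric polynomial, a device used in \cite{HRS} and \cite{RW}. In this section $s$ and $t$ are again arbitrary.

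\begin{lemma}
\label{exact-sequence}
Let $X$ and $c$ be as in Definition~\ref{auxiliary-rings}, and let $s>t\geq0$. There is an exact sequence of $\widehat G$-modules
\[
0\longrightarrow X(s-1,t)\xrightarrow{\ \cdot\,e_{n-t-c}\ }X(s,t)\longrightarrow X(s,t+1)\longrightarrow0 .
\]
Consequently,
\begin{equation}
\label{sieve}
\ch X(k-1,k-1)=\sum_{j=0}^{k-1}(-1)^jq^{\,rj(n-k+2-c)+r\binom j2}{k-1\brack j}_{q^r}\ch X(k-1-j,0).
\end{equation}
\end{lemma}

\begin{proof}
If $n-t-c<0$, all three rings are zero. Otherwise, $X(s,t+1)$ is by definition the quotient of $X(s,t)$ by $e_{n-t-c}$. Write $Y(s,t)=Y(s,t+1)\sqcup Y'$. The set $Y'$ is the set $Y(s-1,t)$ for the parameters obtained by deleting $\beta_{t+1}$.

Let $h$ be the polynomial $\tilde e_{n-t-c}$ formed with $t+1$ factors in the denominator of \eqref{e-tilde}. By Lemma~\ref{local-e}, it vanishes in $X_{M(w)}$ for all $w\in Y(s,t+1)$. If $f\neq0$ vanishes in $X_{M(w)}$ for all $w\in Y'$, then $fh$ does so for all $w\in Y(s,t)$, and $\tau(fh)=\tau(f)\,e_{n-t-c}$. By Proposition~\ref{auxiliary-deformation}, the first map is well defined. The same proposition shows that the dimensions of the outer terms add up to that of the middle term, so the sequence is exact.

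Let $\Lambda$ be the operator which lowers $s$ by one. The sequence gives
\[
\ch X(s,t+1)=\big(1-q^{r(n-t-c)}\Lambda\big)\ch X(s,t).
\]
Apply this for $t=0,\dots,k-2$ and expand the product by the $q$-binomial theorem to get \eqref{sieve}.
\end{proof}

\begin{theorem}
\label{graded-character}
The graded character of $R_{G,k}$ as a $\widehat G$-module, and by restriction as a $G$-module, is
\[
\ch R_{G,k}=\sum_{j=0}^{k-1}(-1)^j\,q^{\,rj(n-k)+r\binom j2}{k-1\brack j}_{q^r}\big(q^{rj}\AAA_{k-j}+\BBB_{k-j}\big).
\]
Here, writing $K=lr$, we have for $p<r$
\begin{align*}
\AAA_l&=H_n[0,K]-H_n[d,K],\\
\BBB_l&=H_n[d,K]-H_n[r,K]-H_1[d,r-1]\,H_{n-1}[r+1,K],
\end{align*}
and for $p=r$
\begin{align*}
\AAA_l&=H_n[0,K-1]-H_n[1,K-1],\\
\BBB_l&=H_n[1,K-1]-H_n[r,K-1]-H_1[1,r-1]\,H_{n-1}[r,K-1]\\
&\quad+\sum_{z=2}^nH_z[0,0]\,\big(H_{n-z}[1,K]-H_{n-z}[1,K-1]\big)\\
&\quad+\sum_{z=2}^nq^{K(z-1)}H_z[0,0]\,\big(H_{n-z}[1,K-1]-H_{n-z}[r,K-1]\big).
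\end{align*}
\end{theorem}

\begin{proof}
Let $\chi:=H_n[1,1]$ be the graded character of the line spanned by $\pi$. The isomorphisms \eqref{pieces-small-p} and \eqref{pieces-large-p}, together with Lemma~\ref{t-lemma}, give
\[
\ch R_{G,k}=\begin{cases}
(\ch P+\chi\ch U_{d-1})+\chi\,(\ch V_{r-1}-\ch V_{d-1})&p<r,\\
\ch U_1+(\ch D-\ch V_1)&p=r,
\end{cases}
\]
where all rings have parameters $(k-1,k-1)$ and multiplication by $\chi$ is pointwise. In each line, the first summand involves rings with $c=1$ and the second involves rings with $c=2$. By \eqref{sieve}, it remains to check that at the parameters $(l-1,0)$ these summands are $\AAA_l$ and $\BBB_l$. We read this off from Lemma~\ref{t-zero}.

Let $p<r$. Multiplication by $\pi$ raises every exponent by one. So the first summand is the character of the monomials with $a_{(1)}<d$ and $a_{(n)}\leq K$, which is $\AAA_l$. The second is the character of those with $d\leq a_{(1)}<r$, $a_{(2)}\leq r$, and $a_{(n)}\leq K$, which is $\BBB_l$.

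Let $p=r$. The first summand is the character of the monomials with $a_{(1)}=0$ and $a_{(n)}<K$, which is $\AAA_l$. Removing the basis of $V_1(l-1,0)$ from that of $D(l-1,0)$ leaves three kinds of elements:
\begin{itemize}
\item monomials with all exponents in $[1,K-1]$, at least two of them less than $r$;
\item monomials with $z\geq2$ zero exponents and largest exponent $K$;
\item classes of monomials with one zero exponent, $z-1\geq1$ exponents equal to $K$, and all others in $[1,K-1]$, at least one of these being less than $r$.
\end{itemize}
A class of the third kind is determined by the set of $z$ positions carrying $0$ or $K$, together with the other exponents. The group $G(r,1,z)$ acting on those positions fixes the class. The three kinds thus give the three lines of $\BBB_l$.
\end{proof}

For example, let $G=D_3$. Evaluating at the identity gives
\begin{align*}
\AAA_1&=1+3q+3q^2,&\BBB_1&=3q^2+4q^3,\\
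\AAA_2&=1+3q+6q^2+9q^3+9q^4+6q^5+3q^6,&\BBB_2&=q^3+6q^4+6q^5 .
\end{align*}
The polynomials $\AAA_1+\BBB_1$ and $\AAA_2+\BBB_2-q^2(q^2\AAA_1+\BBB_1)$ are the two Hilbert series displayed in the introduction.

\section{Open problems}
\label{Open}

\subsection{Exceptional groups}
Our construction uses the monomial form of $G$, and we do not claim that the properties proved here determine $R_{G,k}$ uniquely. The problem of Chan and Rhoades remains open for the exceptional groups.

\begin{question}
Can $I_{G,k}$ be described in terms of the reflection arrangement of $G$ alone?
\end{question}

\subsection{Descent representations}
The formula of Theorem~\ref{graded-character} has signs, and the basis of Theorem~\ref{basis-theorem} is not adapted to the group action. Meyer \cite{Meyer} refined the rings of \cite{HRS,CR} by descent representations.

\begin{question}
Does $R_{G,k}$ have such a refinement for $p>1$? Is there a positive tableau formula for the graded multiplicities of its irreducible constituents?
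\end{question}

\end{document}
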